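\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Sharp stability thresholds for phase separation\\ under traveling periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study concentration waves locked to a periodic forcing of amplitude $a$, wavenumber $q$ and velocity $v$ in the Cahn-Hilliard model. For large $a$, and for all $a$ if $q$ is large, we prove that there is exactly one locked wave at each velocity and that a single critical velocity $v_c$ decides its stability. Up to and including $v_c$ it attracts every initial state of critical composition, in periodic boxes of any size in one, two and three dimensions. Above $v_c$ it is unstable in all large boxes. The linear and the global nonlinear thresholds therefore coincide exactly. An expansion of $v_c$ with an error bound is derived. For weak forcing of small wavenumber we obtain closed expressions for both the existence boundary and the stability boundary, again with error bounds.
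\end{abstract}

\section{Introduction}

A binary mixture quenched into the unstable part of its phase diagram decomposes into domains, which then keep growing \cite{Bray}. In the Cahn-Hilliard model every periodic array of domains is unstable against this coarsening \cite{Langer}. A regular structure with a prescribed period therefore has to be maintained from outside.

A temperature grating can do this through the Soret effect. Krekhov and Kramer \cite{KK} showed that a static grating stabilizes a periodic state above a threshold amplitude, and that the critical mode has a long wavelength. They also found that a much larger amplitude is needed to reach this state from random initial conditions. Linear stability and global attraction are thus different questions in general.

Weith, Krekhov and Zimmermann \cite{WKZ} let the grating travel. They found numerically that the locked wave becomes unstable at a velocity $v_c$ and disappears at a larger velocity $v_{ex}$, which gives three regimes. They approximated $v_{ex}$ for small and large $q$. For $v_c$ they gave a Fourier truncation at large $q$, but no expression at small $q$. \'O N\'araigh \cite{ON} treated asymmetric mixtures. He proved existence and uniqueness results and derived a sufficient condition for linear stability for a reduced model without gradient energy, and he explored the full model numerically. Torres \cite{Torres} proved that periodic traveling waves of the full model exist. Suppression of phase separation has also been proved for a different mechanism, sufficiently strong mixing by a flow \cite{FFIT}. To our knowledge no sharp stability threshold has been proved for traveling forcing.

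Here we obtain such thresholds. The main result, Theorem~\ref{t1}, states that for large amplitude or large wavenumber the sign of one diffusion coefficient decides between attraction of all initial states and linear instability. The three regimes then reduce to two. Theorem~\ref{t2} treats weak forcing of small wavenumber, where the three regimes do occur, and locates both boundaries.

Section~\ref{model} introduces the model and the two parameter ranges. The locked solutions are described in Sec.~\ref{per} and their stability boundaries in Sec.~\ref{stab}. Section~\ref{dyn} proves global attraction, and Sec.~\ref{sum} gives a summary. The estimates for the one-dimensional profiles are derived in the Appendix.

\section{Model}\label{model}

In the frame moving with the forcing, the model of Ref.~\cite{WKZ} is
\begin{equation}\label{CH}
\partial_t\psi=\nabla^2\bigl[f(\psi)-\nabla^2\psi+a\cos qx\bigr]+v\,\partial_x\psi,
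\qquad f(\psi)=\psi^3-\eps\psi ,
\end{equation}
with $\eps,a,q>0$ and $v\ge0$. The composition is critical, so $\psi$ has zero mean. A \emph{box} is a periodic rectangular domain of dimension $d\le3$ whose length in $x$ is a multiple of $2\pi/q$. Its longest side is called $\ell$. Smooth initial data give global smooth solutions, by the standard theory of the Cahn-Hilliard equation \cite{Temam}. The forcing and the drift add only a smooth source and a linear term of lower order.

Integrals and the $L^p$ norms $\|\cdot\|_p$ refer to the box unless stated otherwise. For $u$ of zero mean we put
\[
\|u\|_{-1}=\|(-\nabla^2)^{-1/2}u\|_2,\qquad \|u\|_*^2=\|u\|_{-1}^2+\|u\|_2^2 .
\]
The average over one period in $x$ is $\av{\cdot}$.

The substitution $\psi\to\alpha\psi(\alpha\mathbf r,\alpha^4t)$ maps $(\eps,q,a,v)$ to $(\alpha^2\eps,\alpha q,\alpha^3a,\alpha^3v)$. Hence either $q$ or $\eps$ may be set to one. We consider two ranges of parameters.

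\emph{Range I.} Fix any $q_*>0$. With a sufficiently large constant $M=M(q_*)$ we require
\begin{equation}\label{rI}
q\ge q_*\sqrt\eps,\qquad a+q^3\ge Mq^2\sqrt\eps .
\end{equation}
For any given $q$ and $\eps$ this covers all sufficiently large amplitudes. For $q\ge M\sqrt\eps$ it covers all amplitudes. The velocity is not restricted.

\emph{Range II.} In units with $\eps=1$ we require
\begin{equation}\label{rII}
q\le q_0,\qquad r:=q^{-n}\bigl(a+e^{-\pi/(\sqrt2q)}\bigr)\le1 ,
\end{equation}
where $q_0$ is a sufficiently small and $n$ a sufficiently large absolute constant. The amplitude needed to arrest coarsening is exponentially small in $1/q$ and lies well inside this range.

\section{Periodic solutions and their range of existence}\label{per}

\subsection{Exact relations}

A \emph{locked solution} $\psi_s(x)$ is a stationary solution of Eq.~(\ref{CH}) with period $2\pi/q$ and zero mean. It satisfies
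\begin{equation}\label{ode}
\mu'+v\psi_s=aq\sin qx,\qquad \mu=f(\psi_s)-\psi_s'' .
\end{equation}
At least one exists for all parameters (Ref.~\cite{Torres}; see also Appendix~\ref{A1}).

Let $J$ map a periodic function to the zero-mean antiderivative of its zero-mean part. This operator is antisymmetric, and Eq.~(\ref{ode}) says that $\mu+a\cos qx+vJ\psi_s$ is constant. Using $\av{\psi_s\mu'}=0$ we get
\begin{align}
v\av{\psi_s^2}&=aq\av{\psi_s\sin qx},\label{id1}\\
\av{\psi_s'^2}+\av{\psi_s^4}-\eps\av{\psi_s^2}&=-a\av{\psi_s\cos qx},\label{id2}\\
v^2\av{\psi_s^2}+\av{\mu'^2}&=a^2q^2/2 .\label{id3}
\end{align}
The first two follow by multiplying Eq.~(\ref{ode}) and its integrated form by $\psi_s$, and the third by squaring Eq.~(\ref{ode}). Equation~(\ref{id1}) is the existence condition of Ref.~\cite{WKZ}.

\subsection{Large amplitude or large wavenumber}

All proofs for range I use $q=1$. Then $\eps\le\eps_1:=\max(1,q_*^{-2})$ and $1+a\ge M\sqrt\eps$. Constants $C$, and those implied by $O(\cdot)$, depend only on $\eps_1$ unless stated otherwise. We define
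\[
\omega=\sqrt{1+v^2},\qquad R=a/\omega,\qquad \eta=\sqrt\eps/\omega,\qquad
\psi_0=-R\cos(x+\arctan v).
\]
The function $\psi_0$ solves Eq.~(\ref{ode}) when $f$ is omitted. The $H^j$ norm on a period is written $|\cdot|_j$. Only finitely many $j$ are needed, and the estimates below hold for all of them. The following two lemmas are proved in Appendix~\ref{A2}.

\begin{lemma}\label{l1}
There is $C_1\ge1$ such that for $R^2\ge C_1\eps$ and every locked solution, the lowest periodic eigenvalue $\Lambda_0$ of $-\partial_x^2+\psi_s^2/2-\eps$ is positive.
\end{lemma}

\begin{lemma}\label{l2}
If $R^2\le C_1\eps$ and $\eta$ is sufficiently small, the locked solution is unique. It satisfies $\psi_s(x+\pi)=-\psi_s(x)$ and
\[
|\psi_s|_j\le C\sqrt\eps,\qquad |\psi_s-\psi_0|_j\le C\eps^{3/2}/\omega .
\]
\end{lemma}

Together these cover range I. Indeed, $R^2\le C_1\eps$ gives $M\sqrt\eps\le1+a\le(1+\sqrt{C_1\eps_1})\,\omega$, so that $\eta\le C/M$.

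\subsection{Weak forcing of small wavenumber}

Let $\Phi$ be the unforced solution of minimal period $2\pi/q$ with its minimum at $x=0$. We introduce
\begin{equation}\label{v0}
v_0=\frac{2aq\,F}{\pi\sqrt\eps-2\sqrt2\,q},\qquad
F=\frac{\pi q/\sqrt{2\eps}}{\sinh(\pi q/\sqrt{2\eps})} .
\end{equation}
Appendix~\ref{A3} shows that in range II there is a closed curve of locked solutions $\psi_s\approx\Phi(x+\theta/q)$. It is parametrized by the phase delay $\theta$, and
\begin{equation}\label{curve}
|v-v_0\sin\theta|\le r\,v_0 .
\end{equation}
The arcs $\cos\theta>0$ and $\cos\theta<0$ are the branches $A_1$ and $A_3$ of Ref.~\cite{WKZ}. The largest velocity on the curve is $v_{ex}=v_0[1+O(r)]$. The small-$q$ expression of Ref.~\cite{WKZ} corresponds to $F=1$.

\section{Stability of periodic solutions in 1D, 2D and 3D}\label{stab}

\subsection{Criteria valid for all parameters}\label{crit}

The deviation $u=\psi-\psi_s$ obeys
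\begin{equation}\label{pert}
\partial_tu=\A u+\nabla^2(3\psi_su^2+u^3),\qquad
\A=\nabla^2(-\nabla^2+U)+v\partial_x,\qquad U=3\psi_s^2-\eps .
\end{equation}
The drift does not change $\|u\|_{-1}$, so
\begin{equation}\label{Hm1}
\frac{d}{dt}\frac12\|u\|_{-1}^2=-\int\bigl(|\nabla u|^2+Uu^2+3\psi_su^3+u^4\bigr).
\end{equation}

In a box, $\A$ generates an analytic semigroup and has compact resolvent, and the nonlinearity is smooth from $H^2$ to $L^2$. The principle of linearized stability therefore applies on functions of zero mean (Ref.~\cite{Henry}, Theorems 5.1.1 and 5.1.3). It says that $\psi_s$ is asymptotically stable if all eigenvalues have negative real part, and unstable if one has positive real part.

Let $\Lambda$ be the lowest periodic eigenvalue of $L=-\partial_x^2+U$, with positive eigenfunction $g$. In any box,
\begin{equation}\label{gs}
\int(|\nabla u|^2+Uu^2)=\int g^2|\nabla(u/g)|^2+\Lambda\int u^2 .
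\end{equation}
By the linear part of Eq.~(\ref{Hm1}), \emph{$\Lambda>0$ implies stability in every box.}

For long waves we need the neutral mode associated with mass conservation,
\begin{equation}\label{cell}
\A\phi=0,\qquad\av\phi=1 .
\end{equation}
Here $\phi(x)$ has the period of $U$, which we take as $\pi/q$ when $\psi_s(x+\pi/q)=-\psi_s(x)$. Equivalently, $L\phi+vJ\phi$ equals a constant $D$. Averaging this relation, once as it stands and once multiplied by $\phi$, gives
\begin{equation}\label{D}
D=\av{U\phi}=\av{\phi L\phi}.
\end{equation}
If $\Lambda>0$, then $L+vJ$ is coercive. In that case $\phi$ exists and is unique, and $D>0$.

Suppose that Eq.~(\ref{cell}) has exactly one solution. Then zero is an algebraically simple eigenvalue, because the range of $\A$ consists of functions of zero mean. By analytic perturbation theory \cite{Kato} it continues to an eigenvalue $\sigma$ with eigenfunction $e^{i(sx+py)}w(x)$, where $\av w=1$ and $w=\phi+O(\kappa)$ for small $\kappa=\sqrt{s^2+p^2}$. The direction $y$ is any transverse direction. Averaging the equation for $w$ over a period yields
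\begin{equation}\label{disp}
\sigma=isv-\kappa^2\bigl(\kappa^2+\av{Uw}\bigr)=isv-D\kappa^2+O(\kappa^3).
\end{equation}
Thus \emph{$D<0$ implies instability in every box with sufficiently large $\ell$.}

The coefficient $D$ is the same in all directions, although the pattern is striped and moving. This explains why transverse modes did not shift the long-wave boundary computed in Ref.~\cite{WKZ}.

\subsection{Critical velocity for large amplitude or large wavenumber}

\begin{theorem}\label{t1}
In range I there is exactly one locked solution for each $v\ge0$, and Eq.~(\ref{cell}) is uniquely solvable. The velocities with $D\ge0$ form an interval $[0,v_c]$ or the empty set. This set is nonempty if $a^2\ge\eps q^4$.
\begin{enumerate}
\item[(a)] If $D\ge0$, every smooth solution of zero mean in every box satisfies
\begin{equation}\label{decay}
\|\psi(t)-\psi_s\|_*^2\le B\,\|\psi(0)-\psi_s\|_*^2\;e^{-c(D\ell^{-2}+\ell^{-4})t}.
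\end{equation}
The constants $B,c>0$ depend on $\eps,q,a,v$, but not on the box or the initial state.
\item[(b)] If $D<0$, then $\psi_s$ is unstable in every box with sufficiently large $\ell$.
\item[(c)] The critical velocity obeys
\begin{equation}\label{vc}
\frac{3a^2q^2}{2\eps}=v_c^2+q^6-\eps q^4+8\eps q^4\frac{q^6+v_c^2}{64q^6+v_c^2}+\frac{\eps^2q^2}{2}
+O\Bigl(\frac{\eps^2q^5}{\sqrt{q^6+v_c^2}}\Bigr),
\end{equation}
where the implied constant depends only on $q_*$.
\end{enumerate}
\end{theorem}

Part (b) follows from Eq.~(\ref{disp}). Part (a), which also gives uniqueness in the case of Lemma~\ref{l1}, is proved in Sec.~\ref{dyn}. The remaining statements are proved in Appendix~\ref{A2}.

For $a\to\infty$ at fixed $q$ and $\eps$, Eq.~(\ref{vc}) becomes
\begin{equation}\label{vcl}
v_c^2=\frac{3a^2q^2}{2\eps}-q^2\Bigl(q^4+7\eps q^2+\frac{\eps^2}{2}\Bigr)+O(a^{-1}).
\end{equation}
The mechanism resembles the vibrational stabilization of a pendulum \cite{Kapitza}. The forcing drives a wave of amplitude close to $aq/v$, and long modes feel the averaged coefficient $3\av{\psi_s^2}-\eps$.

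Expanding the truncated equations of Ref.~\cite{WKZ} for large $q$ reproduces Eq.~(\ref{vc}) through the terms of order $\eps q^4$. The next term requires the third harmonic of $\psi_s$. Theorem~\ref{t1} controls the truncation error, excludes all other instabilities and holds for any fixed $q$.

It also shows that the $\pi/2$ criterion for the end of the locked branch does not extend to strong forcing. That criterion gives $v_{ex}=\sqrt3\,aq/(2\sqrt{\eps-q^2})$ \cite{WKZ}. By Eq.~(\ref{vcl}), the ratio of $v_c$ to this value tends to $\sqrt{2(1-q^2/\eps)}$. For $q^2<\eps/2$ and large $a$, the locked wave therefore still attracts all initial states at velocities beyond that value.

\subsection{Critical velocity for small wavenumber}

With $F$ from Eq.~(\ref{v0}), let
\begin{equation}\label{as}
a_s=\frac{32\sqrt2\,\eps^2}{qF}\,e^{-\pi\sqrt{2\eps}/q}.
\end{equation}

\begin{theorem}\label{t2}
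In range II the closed curve of locked solutions (\ref{curve}) exists. Its solutions are stable in every box if
\[
\cos\theta>a_s/a+r(1+a_s/a),
\]
and unstable in every box with sufficiently large $\ell$ if
\[
\cos\theta<a_s/a-r(1+a_s/a).
\]
In particular, for $a\ge a_s$ any change of stability on the curve occurs at a velocity with
\begin{equation}\label{vcs}
v_c^2=v_0^2\Bigl[1-\frac{a_s^2}{a^2}+O(r)\Bigr].
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{A3}. The amplitude $a_s$ is the static threshold studied in Ref.~\cite{KK}, and the new point is the dependence on velocity. Equation~(\ref{vcs}) establishes the ordering $v_c<v_{ex}$, and hence the three regimes, whenever $a\ge2a_s$ and $a_s^2/a^2\gg r$.

We have not shown that $q=0.5$ belongs to range II, but the formulas can be evaluated there. For $\eps=1$ and $a=0.04$ they give $a_s=0.0153$, $v_0=0.0190$ and $v_c=0.0176$. The numerical results reported in Ref.~\cite{WKZ} are $0.0185<v_{ex}<0.02$ and $v_c\approx0.0188/1.07\approx0.0176$. Setting $F=1$ would give $v_0=0.0232$.

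\section{Dynamics of the phase separation}\label{dyn}

We now prove Theorem~\ref{t1}(a), with $q=1$. In each case we construct a functional $E$, comparable to $\|u\|_*^2$, which decreases for perturbations of any size. We repeatedly use $\ell\ge2\pi$ and $\|u\|_{-1}\le(\ell/2\pi)\|u\|_2$.

\subsection{Waves of large amplitude}

Let $R^2\ge C_1\eps$. We have $3\psi_s^2+3\psi_su+u^2\ge\psi_s^2/2+u^2/10$. Equation~(\ref{Hm1}), Lemma~\ref{l1} and the substitution used in Eq.~(\ref{gs}) therefore give
\[
\frac{d}{dt}\frac12\|u\|_{-1}^2\le-\Lambda_0\|u\|_2^2-\frac1{10}\|u\|_4^4 .
\]
This excludes a second locked solution. Moreover,
\[
\frac{d}{dt}\frac12\|u\|_2^2=-\|\nabla^2u\|_2^2-3\int u^2|\nabla u|^2+\int(Uu+3\psi_su^2)\nabla^2u
\le C'\bigl(\|u\|_2^2+\|u\|_4^4\bigr),
\]
where $C'$ depends on $\psi_s$ but not on the box. For small $\delta>0$ the functional $E=\|u\|_{-1}^2+\delta\|u\|_2^2$ thus obeys $\dot E\le-\Lambda_0\|u\|_2^2\le-c\,\ell^{-2}E$. This implies Eq.~(\ref{decay}).

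\subsection{Waves of moderate amplitude}

Let $R^2\le C_1\eps$, so that $\eta$ is small. This case contains the threshold, where $D=0$. No error proportional to $\|u\|_2^2$ can be tolerated, however small its coefficient.

We avoid such errors with a weight that solves an adjoint problem. Similar weights appear in the general relative entropy method \cite{MMP}. With $\A^\dagger=(-\nabla^2+U)\nabla^2-v\partial_x$, let $\beta(x)$ solve
\begin{equation}\label{beta}
\A^\dagger\beta=2(L\phi-D),\qquad\av\beta=0 .
\end{equation}
Appendix~\ref{A2} shows that $\phi$ and $\beta$ exist and have period $\pi$, and that
\begin{equation}\label{small}
|\phi-1|_j+|\beta|_j\le C\eps/\omega\le C\eta .
\end{equation}

We use two constants $\delta,\varrho\in(0,1)$, which are fixed before $\eta$ is taken small. The symbol $o(1)$ denotes a quantity that vanishes with $\eta$, uniformly in the box and in $u$. Put
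\[
u=\phi z,\qquad h=\delta+\beta>0,\qquad
E_2=\frac12\|u\|_{-1}^2+\frac12\int h\phi z^2,\qquad W=\|\nabla z\|_2^2+\|z\|_4^4 .
\]

\paragraph{An exact identity.}
The second part of $E_2$ has time derivative $\int hz\,\partial_tu$. Since $\A\phi=0$,
\[
\int hz\,\A(\phi z)=\frac12\int\phi z^2\A^\dagger h-\int h\Gamma,\qquad
\Gamma=\frac12\bigl[\A(\phi z^2)-2z\A(\phi z)+z^2\A\phi\bigr].
\]
The drift does not contribute to $\Gamma$, and the operator $\nabla^2(U\,\cdot)$ contributes $U\phi|\nabla z|^2$. For $-\nabla^4$ we integrate one Laplacian by parts in each of the three terms of $\int h\Gamma$. We then insert
\[
\nabla^2(hz)=h''z+X_h,\qquad \nabla^2(hz^2)=h''z^2+2zX_h+2h|\nabla z|^2,
\]
where $X_h=h\nabla^2z+2h'\partial_xz$, and the same formulas with $\phi$ in place of $h$. All terms containing an undifferentiated $z$ cancel, and
\[
\int h\Gamma=\int X_hX_\phi+\int(h\phi U-h''\phi-h\phi'')|\nabla z|^2 .
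\]
In Eq.~(\ref{Hm1}) we write
\[
\int(|\nabla u|^2+Uu^2)=\int\phi^2|\nabla z|^2+\int z^2\phi L\phi .
\]
By Eq.~(\ref{beta}), the terms in $z^2$ now combine to $-D\int\phi z^2$. Adding the nonlinear terms we obtain
\begin{align}
\dot E_2={}&-D\int\phi z^2-\int(\phi^2+h\phi U-h''\phi-h\phi'')|\nabla z|^2-\int X_hX_\phi\nonumber\\
&-\int\phi^3(\phi-h'')z^4+\int X_h\,(3\psi_s\phi^2z^2+\phi^3z^3)-\int Pz^3,\label{exact}
\end{align}
where $P=3\psi_s\phi^2(\phi-h'')$.

By Eq.~(\ref{small}), and since $U\ge-\eps_1$, the second, third and fourth terms together are at most
\[
-[1-\delta\eps_1-o(1)]\,W-[\delta-o(1)]\,\|\nabla^2z\|_2^2 .
\]
For the fifth term we use Young's inequality and integration by parts:
\begin{align*}
3\int X_h\psi_s\phi^2z^2&\le\frac\delta2\|\nabla^2z\|_2^2+[C\delta+o(1)]\,W,\\
\int X_h\phi^3z^3&=-3\int h\phi^3z^2|\nabla z|^2-\frac14\int\bigl[2h'\phi^3-(h\phi^3)'\bigr]'z^4\le o(1)\,W .
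\end{align*}
We fix $\delta$ so that $(\eps_1+C)\delta\le1/4$. For small $\eta$ it follows that
\begin{equation}\label{E2}
\dot E_2\le-D\int\phi z^2-\frac12W-\int Pz^3 .
\end{equation}

\paragraph{Removal of the cubic term.}
The coefficient $P$ need not be small. However, $P(x+\pi)=-P(x)$, so it has zero mean, and both $P$ and $JP$ are $O(\sqrt\eps)$. We remove this term by a normal-form correction, a standard idea \cite{Shatah}. The correction has to be truncated and smoothed, because no bound on $\max|u|$ is assumed.

Let $S$ be convolution with a smooth nonnegative kernel of integral one, supported in a ball of radius $\varrho$. In every box we have $\|Sz\|_p\le\|z\|_p$ and $\|z-Sz\|_2\le\varrho\|\nabla z\|_2$. Also, $S$ composed with a fixed number of derivatives is bounded on $L^p$ by a constant $C_\varrho$. Define
\[
G(s)=\frac{s^3}{1+\varrho|s|},\qquad \gamma=-\frac{v}{\omega^2}JP,\qquad E_3=\int\gamma\,G(Sz).
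\]
Then $|\gamma|\le C\eta$, and
\[
|G|\le s^2/\varrho,\qquad |G-s^3|\le\varrho s^4,\qquad |G'|\le3\min(s^2,|s|/\varrho).
\]
In particular $|E_3|\le o(1)\|z\|_2^2$. Hence $E=E_2+E_3$ is comparable to $\|u\|_*^2$.

Equations~(\ref{pert}) and (\ref{cell}) give $\partial_tz=v\partial_xz+B_1+B_2+B_3$, with
\begin{gather*}
\phi B_1=\nabla^2(-\nabla^2+U)(\phi z)-z(L\phi)'',\\
\phi B_2=\nabla^2(3\psi_s\phi^2z^2),\qquad \phi B_3=\nabla^2(\phi^3z^3).
\end{gather*}
Every term of $B_1$ contains a derivative of $z$. Moving the other derivatives onto $S$ by the product rule yields
\[
\|SB_1\|_2\le C_\varrho\|\nabla z\|_2,\qquad \|SB_2\|_2\le C_\varrho\|z\|_4^2,\qquad
\|SB_3\|_{4/3}\le C_\varrho\|z\|_4^3 .
\]
We pair the first two with $\|G'(Sz)\|_2\le3\|z\|_4^2$ and the third with $\|G'(Sz)\|_4\le3\|z\|_4/\varrho$. The drift contributes $-v\int\gamma'G(Sz)$. Therefore
\[
\dot E_3\le\frac{v^2}{\omega^2}\int P\,G(Sz)+C_\varrho\eta W .
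\]

What remains of the cubic terms in $\dot E_2+\dot E_3$ is
\[
\frac{v^2}{\omega^2}\int P\,[G(Sz)-z^3]+\frac{3}{\omega^2}\int(JP)\,z^2\partial_xz .
\]
The second part is at most $C\eta W$. The first is at most $C\varrho W$, because
\[
\|G(Sz)-z^3\|_1\le\varrho\|z\|_4^4+3\|z\|_4^2\,\|z-Sz\|_2 .
\]
We fix $\varrho$ so that $C\varrho\le1/8$ and then take $\eta$ small, that is, $M$ large. The result is
\begin{equation}\label{final}
\dot E\le-D\int\phi z^2-\frac14W .
\end{equation}

Finally, $\int\phi z=\int u=0$, so $\int\phi z^2$ is the minimum of $\int\phi(z-m)^2$ over constants $m$. By Poincar\'e's inequality it is at most $C\ell^2\|\nabla z\|_2^2$. For $D\ge0$, Eq.~(\ref{final}) gives
\[
\dot E\le-c(D+\ell^{-2})\|u\|_2^2\le-c'(D+\ell^{-2})\ell^{-2}E .
\]
This proves Eq.~(\ref{decay}).

\section{Summary and conclusions}\label{sum}

The long-wave stability of a locked solution is governed by one isotropic coefficient $D$. For large amplitude or large wavenumber, $D$ decides the global dynamics as well. For $v\le v_c$ the same stripe pattern emerges from every initial state, however large the system. There are then no competing attractors and no hysteresis at $v_c$. Above $v_c$ the locked solution continues to exist but is unstable in large systems. For weak forcing of small wavenumber the three regimes of Ref.~\cite{WKZ} occur, with boundaries given by Eqs.~(\ref{v0}), (\ref{as}) and (\ref{vcs}).

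The constants $M$, $q_0$ and $n$ have not been evaluated. Between ranges I and II only the criteria of Sec.~\ref{crit} have been established. The coarsening above $v_c$ and off-critical mixtures have not been treated.

\appendix
\section{Stationary periodic solutions}

\subsection{Existence for all parameters}\label{A1}

Let $q=1$. On functions of zero mean define $T=(v-\partial_x^3)^{-1}$, and put $N=T\partial_x$. Equation~(\ref{ode}) is equivalent to
\begin{equation}\label{fix}
\psi_s=\psi_0-Nf(\psi_s),\qquad \psi_0=R\,\omega T\sin x .
\end{equation}
The right-hand side is a compact map on the zero-mean functions in $H^1$. Multiply it by $\tau\in[0,1]$. As in Eq.~(\ref{id2}), any fixed point then satisfies
\[
\av{\psi'^2}=\tau\av{\eps\psi^2-\psi^4-a\psi\cos x},
\]
which is bounded above independently of $\psi$ and $\tau$. Schaefer's fixed point theorem gives a solution.

\subsection{The limit of large $a$ or large $q$}\label{A2}

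\paragraph{Proof of Lemma~\ref{l1}.}
Suppose that $\Lambda_0\le0$. We show that $a\le C\omega\sqrt\eps$.

The positive ground state $g_0$, normalized by $\av{g_0^2}=1$, satisfies $\av{g_0'^2}+\av{\psi_s^2g_0^2}/2\le\eps$. At its maximum $x_0$ we have $g_0\ge1$, and $|g_0(x)-g_0(x_0)|^2\le2\pi\eps|x-x_0|$. Hence $g_0\ge1/2$ on the interval $I$ given by $|x-x_0|\le1/(8\pi\eps_1)$. It follows that
\[
\int_I\psi_s^2\le C\eps .
\]
On $I$ the integrated form of Eq.~(\ref{ode}) reads
\begin{equation}\label{loc}
\psi_s''-\psi_s^3+\eps\psi_s=a\cos x+c_0+v\int_{x_0}^x\psi_s\,dx' ,
\end{equation}
and the last term is $O(\omega\sqrt\eps)$. Put $m=a+|c_0|$. We may assume $m\ge\omega\sqrt\eps$, so that the right-hand side is $O(m)$.

Let $\zeta$ be the translate to $I$ of a fixed nonzero smooth cutoff function. Multiplying Eq.~(\ref{loc}) by $-\zeta^4\psi_s$ and integrating gives
\[
\int_I\zeta^4(\psi_s'^2+\psi_s^4)\le C\eps+Cm\sqrt\eps\le Cm\sqrt\eps .
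\]
By the Cauchy-Schwarz inequality, $\int_I\zeta^2|\psi_s|^3\le Cm^{1/2}\eps^{3/4}$.

Next multiply Eq.~(\ref{loc}) by $\zeta^2\chi$, where $\chi=(a\cos x+c_0)/m$, and move both derivatives onto this factor. We obtain
\[
m\int_I\zeta^2\chi^2\le C\omega\sqrt\eps+Cm^{1/2}\eps^{3/4}.
\]
The functions $1$ and $\cos x$ are independent on every interval. By compactness, the integral on the left has a positive lower bound that depends only on $\eps_1$. Thus $a\le m\le C\omega\sqrt\eps$, as claimed.

\paragraph{Proof of Lemma~\ref{l2}.}
On $e^{ikx}$ with $k\ne0$, the operator $T$ multiplies by $(v+ik^3)^{-1}$, and $|v+ik^3|\ge\max(\omega,|k|^3)$. Hence
\begin{equation}\label{N}
|Nw|_{j+i}\le C\omega^{(i-2)/3}|w|_j,\qquad i=-1,0,1 .
\end{equation}
Note that $\eps\omega^{-1/3}\le C\eta^{1/3}$ is small.

Every locked solution satisfies $|\psi_s|_0\le CR$. For $v\ge1$ this follows from Eq.~(\ref{id1}). For $v\le1$ we have $\eps\le2\eta^2\le1/2$, and it follows from Eq.~(\ref{id2}) with $\av{\psi_s'^2}\ge\av{\psi_s^2}$.

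The inequality $\max\psi_s^2\le C|\psi_s|_0|\psi_s|_1$ now gives $|f(\psi_s)|_0\le C\eps|\psi_s|_1$. Equations~(\ref{fix}) and (\ref{N}) then give
\[
|\psi_s|_1\le CR+C\eps\omega^{-1/3}|\psi_s|_1,
\]
so $|\psi_s|_1\le CR$. On this ball the map (\ref{fix}) has Lipschitz constant $C\eps\omega^{-2/3}<1/2$, which proves uniqueness. Since $-\psi_s(x+\pi)$ is also a solution, it equals $\psi_s(x)$.

Finally, $|f(\psi_s)|_j\le C\eps|\psi_s|_j$. Equation~(\ref{N}) with $i=0$ gives the first estimate of the lemma, and with $i=-1$ the second.

\paragraph{The functions $\phi$ and $\beta$.}
Assume the hypotheses of Lemma~\ref{l2}, so that $|U|_j\le C\eps$. For $\tilde\phi=\phi-1$, Eq.~(\ref{cell}) becomes
\begin{equation}\label{fixphi}
\tilde\phi=-NU-N(U\tilde\phi).
\end{equation}
This is a contraction by Eq.~(\ref{N}), and $|\tilde\phi|_j\le C\eps/\omega$.

Let $\Pi_0$ subtract the mean. The zero-mean part of Eq.~(\ref{beta}) is
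\[
\beta'=(v+\partial_x^3)^{-1}\bigl[\Pi_0(U\beta'')-2(L\phi-D)\bigr].
\]
This is a contraction for $\beta'$ in $H^j$, with constant $C\eps\omega^{-2/3}$. Since $L\phi-D=O(\eps)$, we get $|\beta|_j\le C\eps/\omega$. So far Eq.~(\ref{beta}) holds up to an additive constant. Multiplying by $\phi$ and averaging shows that the constant vanishes, by Eqs.~(\ref{cell}) and (\ref{D}). Both $\phi$ and $\beta$ have period $\pi$ by uniqueness. This proves Eq.~(\ref{small}).

\paragraph{A single threshold.}
For $R^2\ge C_1\eps$ we have $\Lambda\ge\Lambda_0>0$, and hence $D>0$. For $R^2\le C_1\eps$,
\begin{equation}\label{DY}
D=\tfrac32R^2-\eps+Y,\qquad Y=3\av{(\psi_s-\psi_0)(\psi_s+\psi_0)}+\av{U\tilde\phi}.
\end{equation}
Regard $Y$ as a function of $R$ and $v$.

We have $\partial_vT=-T^2$, and $\omega T$ has norm at most one. Therefore $R\partial_R$, $\omega\partial_v$ and $(\omega\partial_v)^2$ preserve the bounds on $\psi_0$ and $N$. Applying them to Eqs.~(\ref{fix}) and (\ref{fixphi}) gives linear equations for the derivatives, with the same contraction constants and sources of the same size. Consequently
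\[
|Y|+|R\partial_RY|+|\omega\partial_vY|+|\omega^2\partial_v^2Y|\le C\eps^2/\omega .
\]
The reflection $x\to-x$ shows that $Y$ is even in $v$. It follows that $|\partial_vY|\le C\eps^2v/\omega^3$. For $v\ge1$ this comes from the bound on the first derivative. For $v\le1$ it comes from the bound on the second derivative, which holds on $[0,1]$ because $\eta$ varies there by at most a factor $\sqrt2$.

At fixed $a$ we have $dR/dv=-Rv/\omega^2$, and so
\[
\frac{dD}{dv}=-\frac{v}{\omega^2}\bigl[3R^2+O(\eps^2/\omega)\bigr].
\]
Since $\eps/\omega$ is small, $D$ decreases strictly with $v$ while $\eps/3\le R^2\le C_1\eps$. By Eq.~(\ref{DY}), $D<0$ for $R^2\le\eps/3$ and $D>0$ for $R^2\ge\eps$. As $R$ decreases from $a$ to zero with increasing $v$, the set $\{D\ge0\}$ has the form stated in Theorem~\ref{t1}.

\paragraph{Position of the threshold.}
Let $D=0$. Then $R^2=2\eps/3+O(\eps^2/\omega)$. With $\xi=x+\arctan v$ we have, in each $H^j$,
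\begin{align*}
\psi_s&=-\sqrt{2\eps/3}\,\cos\xi+O(\eps^{3/2}/\omega),\\
U&=\eps\cos2\xi+O(\eps^2/\omega),\\
\tilde\phi&=-\eps N\cos2\xi+O(\eps^2/\omega^2).
\end{align*}
Multiplying $L\phi+vJ\phi=D$ by $\tilde\phi$ and averaging gives $\av{U\tilde\phi}=-\av{\tilde\phi L\tilde\phi}$. Therefore
\[
3\av{\psi_s^2}=\eps+\av{\tilde\phi'^2}+\av{U\tilde\phi^2}=\eps+\frac{8\eps^2}{64+v^2}+O(\eps^3/\omega^3).
\]
The leading part of $\av{U\tilde\phi^2}$ vanishes because it is the mean of a product of three second harmonics.

Next,
\[
\av{\mu'^2}=\av{\psi_s'''^2}-2\av{\psi_s'''f(\psi_s)'}+\av{f(\psi_s)'^2}.
\]
The difference $\av{\psi_s'''^2}-\av{\psi_s^2}$ involves only higher harmonics and is $O(\eps^3/\omega^2)$. In the other two terms we insert
\[
f(\psi_s)'=U\psi_s'=\tfrac12\eps\sqrt{2\eps/3}\,(\sin3\xi-\sin\xi)+O(\eps^{5/2}/\omega).
\]
This gives
\[
\av{\mu'^2}=\av{\psi_s^2}-\frac{\eps^2}{3}+\frac{\eps^3}{6}+O(\eps^3/\omega).
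\]
Equation~(\ref{id3}) now becomes
\[
\frac{3a^2}{2}=\omega^2\Bigl(\eps+\frac{8\eps^2}{64+v^2}\Bigr)-\eps^2+\frac{\eps^3}{2}+O(\eps^3/\omega).
\]
Dividing by $\eps$ and restoring $q$ yields Eq.~(\ref{vc}).

\subsection{The limit of small $q$}\label{A3}

Let $\eps=1$. We write $O_*(X)$ for a quantity bounded by $Cq^{-m}X$ with absolute constants $C$ and $m$. The exponent $n$ in Eq.~(\ref{rII}) is chosen larger than the finitely many exponents that occur. Functions are called periodic or antiperiodic according to their behavior under $x\to x+\pi/q$. Norms are formed with $\av\cdot$.

\paragraph{The unforced solution.}
In terms of Jacobi functions of modulus $k$ and the complete elliptic integrals $\mathsf K,\mathsf K',\mathsf E$ \cite{WW},
\[
\Phi=-\sqrt{\frac{2k^2}{1+k^2}}\;\mathrm{sn}\Bigl(\mathsf K+\frac{x}{\sqrt{1+k^2}}\Bigr),
\qquad 2\mathsf K\sqrt{1+k^2}=\frac\pi q .
\]
Put $\nu=1-k^2$. The expansion $\mathsf K=\ln(4/\sqrt\nu)+O(\nu|\ln\nu|)$ gives $\nu=16e^{-\pi/(\sqrt2q)}[1+O_*(\nu)]$. Let $\simeq$ denote equality up to a factor $1+O_*(\nu)$. The Fourier series of $\mathrm{sn}$ and elementary integration give
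\begin{gather}
b:=-\av{\Phi\cos qx}=\frac{\sqrt2\,q}{\sinh(q\sqrt{1+k^2}\,\mathsf K')}\simeq\frac{2F}{\pi},\nonumber\\
\av{\Phi^2}=\frac{2(1-\mathsf E/\mathsf K)}{1+k^2}\simeq1-\frac{2\sqrt2\,q}{\pi},\qquad
\av{\Phi'^2}\simeq\frac{2\sqrt2\,q}{3\pi}.\label{ell}
\end{gather}

The operator $L_0=-\partial_x^2+3\Phi^2-1$ is a Lam\'e operator of degree two \cite{WW}. Its eigenfunctions below can be checked by substitution, and they are ordered by their numbers of zeros.

The two lowest antiperiodic eigenvalues are $0$ and $3k^2/(1+k^2)$, with eigenfunctions $\Phi'\propto\mathrm{cn}\,\mathrm{dn}$ and $\mathrm{sn}\,\mathrm{dn}$. The two lowest periodic eigenvalues are $-\lambda$ and $3/(1+k^2)$. Their eigenfunctions are
\[
g_0\propto1-\bigl(1+k^2-\sqrt{1-k^2+k^4}\bigr)\mathrm{sn}^2
\]
and $\mathrm{sn}\,\mathrm{cn}$, and
\begin{equation}\label{lam}
\lambda=\frac{2\sqrt{1-k^2+k^4}}{1+k^2}-1\simeq\frac38\nu^2\simeq96\,e^{-\sqrt2\pi/q}.
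\end{equation}
In both classes the gap tends to $3/2$ as $q\to0$. Both $g_0^2$ and $\Phi'^2$ are proportional to $(1-\mathrm{sn}^2)^2+O(\nu)$. With $\av{g_0^2}=1$ we therefore have, uniformly in $x$,
\begin{equation}\label{g0}
g_0^2=\Phi'^2/\av{\Phi'^2}+O_*(\nu).
\end{equation}

\paragraph{The locked solutions.}
Shift $x$ by $\theta/q$ and seek $\psi_s=\Phi+w$ with $w$ antiperiodic and $\av{w\Phi'}=0$. The integrated form of Eq.~(\ref{ode}) is
\begin{equation}\label{weq}
L_0w+3\Phi w^2+w^3+a\cos(qx-\theta)+vJ(\Phi+w)=0 .
\end{equation}
On the complement of $\Phi'$, the inverse of $L_0$ is bounded from $L^2$ to $H^2$ uniformly in $q$. The norm of $J$ and the Sobolev constants are $O_*(1)$. For $|v|\le2a$ the projection of Eq.~(\ref{weq}) onto this complement is therefore a contraction. Its solution satisfies $w=O_*(a)$ and $\partial_vw=O_*(1)$ in $H^2$.

The remaining residual is a multiple of $\Phi'$. Since $\av{\Phi'\psi_s'}\ne0$, it vanishes exactly when it is orthogonal to $\psi_s'$. This condition is
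\[
v\av{(\Phi+w)^2}=aq\bigl[b\sin\theta+\av{w\sin(qx-\theta)}\bigr].
\]
It is in turn a contraction for $v$. Its solution is continuous and $2\pi$-periodic in $\theta$, and
\[
v=\frac{aqb}{\av{\Phi^2}}\sin\theta+O_*(a^2).
\]
With Eq.~(\ref{ell}) this proves Eqs.~(\ref{v0}) and (\ref{curve}).

\paragraph{The lowest eigenvalue.}
We have $L=L_0+6\Phi w+3w^2$. Perturbation theory with the gap found above, together with Eq.~(\ref{g0}), gives
\[
\Lambda=-\lambda+\frac{6\av{\Phi\Phi'^2w}}{\av{\Phi'^2}}+O_*(a^2+a\nu).
\]
Differentiating $L_0\Phi'=0$ yields $L_0\Phi''=-6\Phi\Phi'^2$. By Eq.~(\ref{weq}), and since $\av{\Phi''J\Phi}=0$,
\[
6\av{\Phi\Phi'^2w}=-\av{\Phi''L_0w}=aq^2b\cos\theta+O_*(a^2).
\]
Hence
\begin{equation}\label{Lam}
\Lambda=\frac{aq^2b}{\av{\Phi'^2}}\Bigl[\cos\theta-\frac{\hat a}{a}+O_*(a+\nu)\Bigr],
\qquad \hat a=\frac{\lambda\av{\Phi'^2}}{q^2b}.
\end{equation}
Equations~(\ref{ell}) and (\ref{lam}) give $\hat a\simeq a_s$. The first inequality of Theorem~\ref{t2} thus implies $\Lambda>0$, and stability follows from Sec.~\ref{crit}.

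\paragraph{The sign of $D$.}
Let $g>0$ be the ground state of $L$, with $\av{g^2}=1$. Then $1/\av g\le\max g=O_*(1)$. A periodic element of the kernel of $\A$ can be written as $\chi=\tau g+\rho$ with $\av{\rho g}=0$. It satisfies $(L+vJ)\chi=d_0$ for some constant $d_0$.

On the periodic complement of $g$ we have $L\ge1$, and $J$ is antisymmetric. The projected equation therefore determines $\rho$ linearly from $\tau$ and $d_0$, with
\[
\av{\rho^2}^{1/2}\le|d_0|+|\tau|\,O_*(a).
\]
The component along $g$ is $\tau\Lambda+v\av{gJ\rho}=d_0\av g$. It can be written as
\[
d_0\bigl[\av g+O_*(a)\bigr]=\tau\bigl[\Lambda+O_*(a^2)\bigr].
\]
So the kernel is one-dimensional. For $\tau=1$ we find $d_0=O_*(a+\lambda)$ and $\av\chi=\av g+O_*(a+\lambda)>0$.

Equation~(\ref{cell}) is thus uniquely solvable, and $D=d_0/\av\chi$ has the sign of $\Lambda+O_*(a^2)$. By Eq.~(\ref{Lam}), the second inequality of Theorem~\ref{t2} implies $D<0$. Instability follows from Eq.~(\ref{disp}), which completes the proof.

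\end{document}
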